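# A short proof that platform revenue maximization in trading networks is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Amico-Wong, Gonczarowski, Ma and Parkes study a platform that adds edges to a buyer–seller network and earns the equilibrium prices of the trades on those edges. Using two different reductions, they prove that maximizing revenue is NP-hard when each buyer knows at most two sellers, and APX-hard without that restriction. We prove both statements by one short reduction, verified directly from the definition of equilibrium. It gives more: APX-hardness with degree two and values in {0,1}.

We also derive their revenue and welfare bounds for general markets from a single lemma. The same lemma improves their logarithmic welfare guarantee to a factor of 4.

## 1. The model

There are $n$ unit-demand buyers and $m$ sellers. Each seller has one item, and we identify the seller with the item. Buyer $b$ has value $v_{bs}\ge 0$ for item $s$.

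A set $E$ of buyer–seller pairs, the *world edges*, is given. If $bs\in E$, we say that $b$ *knows* $s$. The *degree* of a buyer is the number of sellers she knows. The platform adds a set $F$ of *platform edges*, disjoint from $E$.

An *equilibrium* for $F$ is a matching $M\subseteq E\cup F$ together with prices $p_s\ge0$ satisfying the two conditions below. A buyer's utility is $v_{bs}-p_s$ if she buys $s$, and $0$ if she buys nothing.

1. Every unsold item has price $0$.
2. Every buyer $b$ has utility at least $0$, and at least $v_{bs}-p_s$ for each $bs\in E\cup F$.

The *revenue* of the equilibrium is $\sum_{bs\in M\cap F}p_s$. Let $\mathrm{Rev}(F)$ be the largest revenue of an equilibrium for $F$. The *platform's problem* is to attain $\mathrm{Rev}^*=\max_F\mathrm{Rev}(F)$. This is Definition 2.4 of [1].

We regard a solution as a set $F$ together with an equilibrium. Specifying only $F$ is equivalent. The maximum equilibrium prices can be computed by linear programming and support every maximum-weight matching [2], so a best equilibrium for $F$ can be found in polynomial time.

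The *welfare* $W(F)$ is the maximum total value $v(M)$ of a matching $M\subseteq E\cup F$. Write $W_0=W(\emptyset)$, and let $W^*$ be the welfare when all pairs may trade. Finally, $H_k=1+\frac12+\dots+\frac1k$ and $H_0=0$.

## 2. Known results and what is new

### The hardness theorem

Our main subject is Theorem 1 of D'Amico-Wong, Gonczarowski, Ma and Parkes [1], stated formally there as Theorems 3.1 and 3.3.

> Suppose each buyer values all her desired items equally, that is, $v_{bs}\in\{0,v_b\}$. Then the platform's problem is NP-hard even if every buyer has degree at most two. Without the degree restriction, it is APX-hard.

The NP-hardness was announced in [3], and the work also appears as Chapter 4 of Ma's 2026 dissertation [4]. I know of no proofs other than these authors'. We prove the following statement, which contains both parts.

**Theorem A.** *The platform's problem is NP-hard and APX-hard even if all values lie in $\{0,1\}$, every buyer knows at most two sellers, and every seller is known by at most one buyer.*

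The two proofs compare as follows.

| | Proof in [1] | Proof here |
|---|---|---|
| Reductions | Two, from a padded 3-SAT and from bounded-degree vertex cover | One, from bounded 3-dimensional matching |
| Positive values | Several, growing with the instance in the 3-SAT reduction | Only $1$ |
| Dummy buyers | In both reductions | None |
| Analysis of prices | Opportunity paths of Kranton and Minehart | Conditions 1 and 2 |
| Normalizing an optimal solution | Two structural lemmas and an exchange argument, for APX-hardness | Not needed |

The reductions in [1] adapt constructions from envy-free pricing, where unsold items may be expensive. Condition 1 is an obstacle for them, and they add dummy buyers to get around it. We use Condition 1 as the gadget itself. If a buyer likes two items she already knows as much as the platform's item, then she pays for the platform's item only when *both* known items are sold to others.

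### The revenue and welfare bounds

The other headline results of [1] for general markets are its Theorems 3 and 4. The first says that a welfare gain $\Delta$ from $k$ edges can be turned into revenue $\Delta/H_k$, and that this is tight. The second says that a revenue-maximizing platform loses at most a factor $1+H_{\min(n,m)}$ in welfare. Sections 4 and 5 prove the following, independently of Theorem A.

**Theorem B.**

**(i)** *Suppose $\Delta=W(F)-W_0>0$, and let $k=\min(|F|,n,m)$. A subset of $F$ with revenue at least $\Delta/H_k$ can be found in polynomial time. The factor $H_k$ is best possible.*

**(ii)** *If $W^*-W_0\ge\varepsilon W^*>0$, a set with revenue at least $\varepsilon^2W^*/4$ can be found in polynomial time.*

**(iii)** *Every revenue-optimal $F$ satisfies $W^*\le\min\{4,\;1+H_{\min(n,m)}\}\cdot W(F)$. The constant $4$ cannot be replaced by any number below $5/2$.*

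Part (i) and the harmonic bound in (iii) are from [1]. Their proofs there are already short, and ours are of similar length. The benefit of our approach is that it also gives the remaining statements, which are new to my knowledge:

- For fixed $\varepsilon$, part (ii) replaces the logarithmic approximation of [1, Theorem 5.4] by a constant.
- Part (iii) shows that the worst ratio $W^*/W(F)$, called the *price of revenue maximization*, is a constant. It also refutes the conjecture in [1] that this constant is $2$.

Theorems 2 and 5 of [1] concern special markets and are not treated here.

## 3. Proof of Theorem A

An instance of *bounded 3-dimensional matching* consists of disjoint sets $X,Y,Z$ and triples $T\subseteq X\times Y\times Z$, with each element in at least one and at most three triples. The goal is to find a largest family of pairwise disjoint triples. Call its size $\nu$. This problem is NP-hard and APX-hard (Kann [5]; see also [6]). The reduction uses no other result.

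**The market.** There is one item for each $z\in Z$. For each triple $t=(x,y,z)$ there are two more items, $x_t$ and $y_t$. The set of buyers is $X\cup Y\cup T$.

- Buyer $a\in X\cup Y$ wants the items $a_t$ with $t\ni a$. She knows no seller.
- Buyer $t=(x,y,z)$ wants $x_t$, $y_t$ and $z$. She knows $x_t$ and $y_t$.

Wanted items have value $1$ and all others have value $0$. The restrictions in Theorem A hold. We claim that

$$\mathrm{Rev}^*=|X|+|Y|+\nu. \tag{1}$$

**From an equilibrium to disjoint triples.** Take any $F$ and any equilibrium. Let $D$ be the set of buyers in $T$ who pay a positive price on a platform edge. Nobody pays more than $1$, so the revenue is at most $|X|+|Y|+|D|$.

Let $t=(x,y,z)\in D$. She buys $z$, the only item she wants but does not know. By Condition 2, the items $x_t$ and $y_t$ each cost at least $p_z>0$. So both are sold, to buyers other than $t$ who want them. Thus

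$$x\text{ buys }x_t,\qquad y\text{ buys }y_t,\qquad z\text{ is sold to }t.$$

Each of $x,y,z$ takes part in only one trade, so each of them determines $t$. Hence the triples in $D$ are pairwise disjoint.

**From disjoint triples to an equilibrium.** Let $D$ be a family of disjoint triples. For each $t=(x,y,z)\in D$, join $x$ to $x_t$, join $y$ to $y_t$, and join $t$ to $z$. Join each remaining $a\in X\cup Y$ to any one item $a_t$. These platform edges form a matching $F$ of size $|X|+|Y|+|D|$.

Let every edge of $F$ trade at price $1$, and give all other items price $0$. Each buyer $t\notin D$ takes one of her two known items if one has price $0$, and otherwise buys nothing. These choices do not conflict, since no seller is known by two buyers.

Unsold items have price $0$. Every buyer either gets a wanted item for free, or has utility $0$ and is adjacent only to items of price $1$. So this is an equilibrium, and its revenue is $|X|+|Y|+|D|$. This proves (1), and with it NP-hardness.

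**Approximation.** Each triple meets at most six others, so greedy selection gives $\nu\ge|T|/7$. Hence $|X|+|Y|\le2|T|\le14\nu$, and $\mathrm{Rev}^*\le15\nu$. From any solution of revenue $r$, the first half of the proof reads off a disjoint family $D$ with

$$\nu-|D|\le\mathrm{Rev}^*-r.$$

This is an L-reduction: revenue at least $(1-\delta)\mathrm{Rev}^*$ gives $|D|\ge(1-15\delta)\nu$. APX-hardness follows. ∎

## 4. The guarantees in Theorem B

We use linear programming duality for bipartite matching (see [2]) in the following form. Let $M$ be a maximum-weight matching for real edge weights $w$. Then there are numbers $u_b,p_s\ge0$, equal to zero on unmatched vertices, such that $u_b+p_s\ge w_{bs}$ on every edge, with equality on $M$.

The idea is to imagine that the platform charges fees on its edges. Whatever it would collect in fees, it can collect as revenue in the actual model.

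**Fee lemma.** *Assign a fee $f_e\ge0$ to each $e\in F$, and put $f_e=0$ for $e\in E$. If the matching $M\subseteq E\cup F$ maximizes $v(M)-f(M)$, then $\mathrm{Rev}(M\cap F)\ge f(M)$.*

*Proof.* Take $u,p$ from duality for the weights $v-f$. Delete the platform edges outside $M$, and for each $bs\in M\cap F$ raise $p_s$ by $f_{bs}$. Now $u_b+p_s\ge v_{bs}$ on every remaining edge, with equality on $M$, and $u,p$ are still zero on unmatched vertices. So $(M,p)$ is an equilibrium for $M\cap F$, with utilities $u$. Each platform trade has price at least its fee. ∎

We apply the lemma once with a flat fee and once with a proportional fee.

### A flat fee: the guarantee in (i)

The harmonic guarantee for a single price is a standard idea in algorithmic pricing. See Guruswami et al. [7] and, for priced edges, Briest, Hoefer and Krysta [8]. Here is a direct argument.

Put $R=\Delta/H_k$. Among matchings in $E\cup F$, choose $M$ to maximize the score

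$$v(M)-R\,H_{|M\cap F|},$$

breaking ties toward larger $j=|M\cap F|$. A maximum-weight matching uses between $1$ and $k$ edges of $F$, so it scores at least $W(F)-\Delta=W_0$. A matching that avoids $F$ scores at most $W_0$. Hence $1\le j\le k$.

For any matching $M'$ with $i$ edges of $F$,

$$v(M')-v(M)\le R\,(H_i-H_j)\le(i-j)\,\frac Rj .$$

The last step holds because $1/\ell\le1/j$ for $\ell>j$ and $1/\ell\ge1/j$ for $\ell\le j$. So $M$ is optimal under the flat fee $R/j$, and it pays $R$ in total.

The algorithm tries each flat fee $R/1,\dots,R/k$. For each, it computes an optimal matching with as many edges of $F$ as possible. One of these matchings pays at least $R$. By the lemma, its platform edges have revenue at least $R$. ∎

### A proportional fee: part (ii)

Let $F$ consist of all pairs outside $E$. Fix $0<\lambda<1$, charge $f_e=(1-\lambda)v_e$ on $F$, and compute an optimal matching $M$ under these fees. Every matching keeps at least a $\lambda$ fraction of its value after fees, so

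$$\lambda W^*\le v(M)-f(M)\le W_0+\lambda\,v(M\cap F).$$

The lemma now gives

$$\mathrm{Rev}(M\cap F)\ge(1-\lambda)\,v(M\cap F)\ge(1-\lambda)\Bigl(W^*-\frac{W_0}{\lambda}\Bigr). \tag{2}$$

For $\lambda=(W^*+W_0)/(2W^*)$, the right side equals

$$\frac{(W^*-W_0)^2}{2(W^*+W_0)}\ge\frac{\varepsilon^2W^*}{4}.\qquad ∎$$

### Welfare: the guarantee in (iii)

Part (i), applied to all pairs outside $E$, and inequality (2), with $\lambda=1/2$, give

$$W^*\le W_0+H_{\min(n,m)}\,\mathrm{Rev}^*\qquad\text{and}\qquad W^*\le2W_0+2\,\mathrm{Rev}^*.$$

Let $F$ be revenue-optimal. Adding edges cannot lower welfare, so $W_0\le W(F)$. No buyer pays more than her value, so $\mathrm{Rev}^*\le W(F)$. Both bounds follow. ∎

## 5. The examples for Theorem B

Both examples have $k$ *old* items, $k$ *new* items, $k$ *rich* buyers and $k$ *poor* buyers. Poor buyer $i$ knows exactly the old sellers. She values every old item at $c_i$ and every new item at $0$, where $c_1\ge\dots\ge c_k\ge0$. Poor buyers therefore generate no revenue. In any equilibrium:

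$(\ast)$ *If $j\ge1$ rich buyers buy new items, then some old item costs at most $c_j$.*

Indeed, at least $j$ old items are then not sold to rich buyers. Either one of them is unsold, or one is sold to a poor buyer of index at least $j$.

**The factor $H_k$ is best possible.** This example is from [1]. Let $c_i=1/i$. Rich buyers know exactly the old sellers and value every item at $1$. Then $W_0=k$, and $k$ edges matching the rich buyers to the new items raise welfare by $\Delta=H_k$.

Under any set of platform edges, if $j\ge1$ rich buyers buy new items, each of them pays at most $1/j$ by $(\ast)$. So $\mathrm{Rev}^*\le1=\Delta/H_k$. ∎

**The welfare ratio can approach $5/2$.** We modify the example. Let $k\ge3$ and $c_i=1-i/k$, and call the old items $s_1,\dots,s_k$. Rich buyer $b_i$ values old items at $1$ and new items at $2$. She knows exactly the old sellers other than $s_i$. Giving the new items to the rich buyers and the old items to the poor buyers shows that

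$$W^*\ge2k+\frac{k-1}2 .$$

Let $F=\{b_is_i:1\le i\le k\}$. Then $W(F)=k$, and trading along $F$ at price $1$ is an equilibrium of revenue $k$. It remains to show that no solution earns more.

Consider any solution, and suppose exactly $j$ rich buyers buy new items. We claim that every rich buyer has utility at least $j/k$. This is clear if $j=0$. Otherwise, by $(\ast)$, some $s_i$ costs at most $1-j/k$, which proves the claim for every rich buyer except $b_i$.

Since $k\ge3$, buyer $b_i$ knows an old item that she does not buy. That item is either unsold, or bought by someone who knows $s_i$ and values the two items equally. In both cases it costs no more than $s_i$, so the claim holds for $b_i$ too.

The rich buyers thus receive total value at most $k+j$ and keep total utility at least $j$. They pay at most $k$. So $F$ is revenue-optimal, and

$$\frac{W^*}{W(F)}\ge\frac52-\frac1{2k}.\qquad ∎$$
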